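\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\R{{\mathbb R}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\codeg}{codeg}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\hgt}{ht}

\title[Cayley projections of smooth lattice polytopes]{Smooth lattice polytopes of high codegree\\ and Cayley projections of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a smooth $n$-dimensional lattice polytope of lattice width at least $s$ and codegree greater than $\frac{n+1}{s+1}+O(\log s)$ projects onto a simplex $s\Delta_k$ and has codegree exactly $\lceil\frac{k+1}{s}\rceil$. The case $s=1$ is the classification of Dickenstein, Di Rocco, Piene and Nill. For every $s$, the optimal bound $\lceil\frac{n+1}{s}\rceil$ on the codegree follows in all sufficiently large dimensions. We also show that the largest possible gap between the codegree and the $\Q$-codegree of a smooth polytope has order $\sqrt n$.
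\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $P\subset\R^n$ is a lattice polytope of dimension $n\ge1$, with facets $F_i$, $i\in I$, and irredundant presentation
\[
P=\{x\in\R^n\mid \langle\rho_i,x\rangle\ge -a_i\ \text{ for all } i\in I\},
\]
where the $\rho_i$ are primitive. It is \emph{smooth} if at each vertex the normals of the incident facets are a lattice basis. We write $\Delta_k$ for the unimodular $k$-simplex.

\begin{definition}
The \emph{codegree} $\codeg(P)$ is the least positive integer $t$ for which $tP$ has an interior lattice point \cite{BN}. The \emph{$\Q$-codegree} $\mu(P)$ is the least real $t$ for which the inequalities $\langle\rho_i,x\rangle\ge -ta_i+1$ have a common real solution \cite{DDP}. The \emph{lattice width} $w(P)$ is the minimum of $\max_Pu-\min_Pu$ over all nonzero integral linear forms $u$.
\end{definition}

Thus $\mu(P)\le\codeg(P)$. A smooth polytope $P$, with polarized toric variety $(X,L)$, is \emph{$\Q$-normal} if $K_X+\mu(P)L$ is nef. In that case $\codeg(P)=\lceil\mu(P)\rceil$, by \cite[Lemma 2.4]{DDP}.

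\begin{definition}\label{def:projection}
Let $s,k\ge1$ be integers. A \emph{Cayley projection of order $s$} of $P$ is an affine map $\pi\colon\R^n\to\R^k$ with $\pi(\Z^n)=\Z^k$ and $\pi(P)=s\Delta_k$, such that the faces $P_0,\dots,P_k$ of $P$ over the vertices of $s\Delta_k$ all have dimension $n-k$.
\end{definition}

The convex hull of these faces is the generalized Cayley polytope $[P_0*\cdots*P_k]^s$ of \cite{DDP}, so in suitable coordinates
\[
[P_0*\cdots*P_k]^s\ \subseteq\ P\ \subseteq\ \R^{n-k}\times s\Delta_k .
\]
For $s=1$ the first inclusion is an equality. If moreover $P$ is smooth, the $P_i$ have the same normal fan (Remark~\ref{rem:strict}), that is, $P$ is a \emph{strict Cayley polytope}.

Dickenstein, Di Rocco and Piene \cite[Theorem 1.12]{DDP} proved that the smooth $\Q$-normal polytopes with $\codeg(P)\ge\frac{n+3}2$ are the smooth strict Cayley polytopes with $k>\frac n2$, that these have codegree $k+1$, and that they correspond to the dual defective toric manifolds. Dickenstein and Nill \cite{DN} removed the hypothesis of $\Q$-normality. Araujo and Mons\^ores \cite{AM} kept it and lowered the threshold to $\frac{n+1}2$. For arbitrary lattice polytopes, after partial results in \cite{HNP,DHNP}, Hofscheier and Kurylenko \cite{HK} have shown that $\codeg(P)\ge\frac{n+3}2$ implies $w(P)=1$.

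All these results require the codegree to exceed $\frac n2$. For smaller values it is conjectured in the introduction of \cite{DDP} that a threshold like $\frac{n+1}s$ forces a generalized Cayley structure of order $s$. One cannot ask for $P=[P_0*\cdots*P_k]^s$. This fails by \cite[Example 18]{AM}, and it fails even for $\Q$-normal polytopes by Example~\ref{ex:notcayley} below. We therefore read the conjecture as follows.
\medskip

\noindent{\sc Question}. {\em Does a smooth polytope with $\codeg(P)>\lceil\frac{n+1}s\rceil$ have a Cayley projection of order less than $s$?}
\smallskip

\noindent The simplex $s\Delta_n$ shows that no smaller threshold can work. The flatness theorem, now known with a linear bound \cite{Flat}, gives $w(P)(\codeg(P)-1)=O(n)$ for all lattice polytopes. It cannot give the constant $1$ needed here, since that constant is wrong without smoothness (Remark~\ref{rem:singular}). Put
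\[
\eps(1)=0,\qquad \eps(s)=s\ \ \text{for } 2\le s\le 8,\qquad \eps(s)=4\log_2(s/2)\ \ \text{for } s\ge8 .
\]

\noindent{\sc Answer}. Yes, if $n+1\ge s(s+1)\eps(s)$ or if $P$ is $\Q$-normal. In every dimension, and without $\Q$-normality, the threshold $\lceil\frac{n+1}s+\eps(s)\rceil$ suffices.
\medskip

This is Corollary~\ref{cor:answer}. It follows from our main theorem, which extends the classification from order one to every order.

\begin{theorem}\label{thm:main}
Let $s\ge1$ be an integer, let $P$ be a smooth $n$-dimensional lattice polytope with $w(P)\ge s$, and put
\[
T=\left\lceil\frac{n+1}{s+1}+\eps(s)\right\rceil .
\]
The following are equivalent:
\begin{enumerate}
\item[{\rm(1)}] $\codeg(P)>T$,
\item[{\rm(2)}] $P$ has a Cayley projection onto $s\Delta_k$ with $k+1>sT$,
\item[{\rm(3)}] $\mu(P)>T$.
\end{enumerate}
When they hold, the projection in {\rm(2)} is unique up to the symmetries of $s\Delta_k$, and
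\[
w(P)=s,\qquad \mu(P)=\frac{k+1}s,\qquad \codeg(P)=\left\lceil\frac{k+1}s\right\rceil .
\]
If $P$ is $\Q$-normal, all this holds with $\eps(s)$ replaced by $0$.
\end{theorem}

For $s=1$ the hypothesis on the width is empty, (1) says $\codeg(P)\ge\frac{n+3}2$, and (2) says that $P$ is a strict Cayley polytope with $k>\frac n2$. So we recover the classification of \cite{DDP,DN}, with a combinatorial proof. The simplex $(s+1)\Delta_n$ shows that the threshold is optimal up to the term $\eps(s)$, which does not depend on $n$. We have not been able to remove this term for $s\ge2$.

Without $\Q$-normality, the main difficulty is that the codegree can be much larger than the $\Q$-codegree. Our second theorem says by how much.

\begin{theorem}\label{thm:gap}
Let $P$ be a smooth $n$-dimensional lattice polytope with $w(P)\ge s$. For every real $\tau\ge\mu(P)$,
\[
\codeg(P)\le\left\lceil\tau+\min\Big\{\frac n\tau,\ \frac{n}{s\tau}+\eps(2s)\Big\}\right\rceil .
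\]
In particular $\codeg(P)-\mu(P)<2\sqrt n+1$.
\end{theorem}

Both the order $\sqrt n$ and the term $\frac n{s\tau}$ are optimal, by Example~\ref{ex:gap}.

In Section~\ref{sec:rounding} we develop a rounding procedure for smooth polytopes and prove Theorem~\ref{thm:gap}. In Section~\ref{sec:cayley} we obtain a Cayley projection from a large $\Q$-codegree and compute the codegree from it. Section~\ref{sec:class} combines the two to prove Theorem~\ref{thm:main}, and describes what remains open.

\section{The codegree and the $\Q$-codegree}\label{sec:rounding}

From now on $P$ is smooth. We identify $P$ with $P\times\{1\}\subset\R^{n+1}$, and write $\sigma$ for the cone over $P$ and $\hgt$ for the last coordinate, the \emph{height}. So $tP$ is the slice of $\sigma$ at height $t$. The cone is cut out by the linear forms
\[
\ell_i(x,t)=\langle\rho_i,x\rangle+ta_i .
\]
Then $\mu(P)$ is the least height of a point $z\in\R^{n+1}$ with $\ell_i(z)\ge1$ for all $i$, and $\codeg(P)$ is the least height of such a point in $\Z^{n+1}$.

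For $x\in P$ let $I(x)=\{i\mid\ell_i(x)=0\}$. For $J\subseteq I$ let $F_J=\bigcap_{j\in J}F_j$, with $F_\emptyset=P$. As $P$ is simple, a nonempty $F_J$ has dimension $n-|J|$ and lies in no further facet.

If $v$ is a vertex, then $\hgt$ and the $\ell_i$, $i\in I(v)$, are a basis of the dual lattice of $\Z^{n+1}$. The dual basis consists of $v$ and the primitive edge vectors $e_i^v$, and $v+e_i^v\in P$. Every linear form $g$ satisfies
\begin{equation}\label{eq:expand}
g=g(v)\hgt+\sum_{i\in I(v)}g(e^v_i)\,\ell_i ,
\end{equation}
and all $g(e_i^v)$ are nonnegative if $v$ minimizes $g$ on $P$.

\begin{definition}
For $z\in\R^{n+1}$ and a vertex $v$, let $r_v(z)$ be the number of $i\in I(v)$ with $\ell_i(z)\notin\Z$. Let $r(z)$ be the minimum of $r_v(z)$ over all vertices.
\end{definition}

If $r_v(z)=0$, then adding a nonnegative multiple of $v$ to $z$ gives a lattice point of height $\lceil\hgt(z)\rceil$. Hence
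\begin{equation}\label{eq:finish}
r(z)=0\ \text{ and }\ \ell_i(z)\ge1\text{ for all }i\quad\Longrightarrow\quad\codeg(P)\le\lceil\hgt(z)\rceil .
\end{equation}
We shall start from a real solution of $\ell_i(z)\ge1$ and decrease $r(z)$ geometrically by adding points of $\sigma$. This scheme is in the spirit of the iterated rounding of Karmarkar and Karp \cite{KK}.

\begin{lemma}\label{lem:start}
For each real $\tau\ge\mu(P)$ there is a point $z$ of height $\tau$ with $\ell_i(z)\ge1$ for all $i$ and $r(z)\le n/\tau$.
\end{lemma}

\begin{proof}
Let $z$ be a vertex of the nonempty polytope $\{z\in\tau P\mid\ell_i(z)\ge1\text{ for all }i\}$. There is a set $S$ of $n$ indices, with linearly independent normals, such that $\ell_j(z)=1$ for $j\in S$. Let $v$ be a vertex of $P$ minimizing $f=\sum_{j\in S}\ell_j$. Then
\[
r_v(z)\le|I(v)\setminus S|=|S\setminus I(v)|\le f(v)\le f(z/\tau)=n/\tau .\qedhere
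\]
\end{proof}

Call a linear form $u$ \emph{generic at the vertex $v$} if the numbers $u(e_i^v)$ are positive and linearly independent over $\Q$. Then $v$ minimizes $u$ on $P$. Moreover, $u$ has a unique minimizer on each nonempty polytope cut out of $P$ by conditions $\ell_j\ge c_j$ or $\ell_j=c_j$ with $c_j\in\R$, because the edges of such a polytope have rational directions.

The set $\Gamma$ in the next lemma is the section attached to a coherent subdivision, as in \cite{BS}. The descent along edges is the one used to bound diameters of lattice polytopes \cite{KO}.

\begin{lemma}\label{lem:path}
Let $u$ be generic at $v$ and let $E\subseteq I(v)$. Put $p=(\ell_j)_{j\in E}\colon P\to\R^E$ and $f=\sum_{j\in E}\ell_j$. Let $\Gamma$ be the set of points of $P$ that minimize $u$ in their fiber of $p$. Then $\Gamma$ is a union of faces of $P$, and every vertex $v'$ of $P$ in $\Gamma$ satisfies
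\[
|I(v')\setminus I(v)|\le f(v') .
\]
\end{lemma}

\begin{proof}
By linear programming duality, $x\in\Gamma$ if and only if $x$ minimizes $u-\sum_{j\in E}\lambda_j\ell_j$ on $P$ for some $\lambda\in\R^E$. So $\Gamma$ is a union of faces. It meets each nonempty fiber exactly once, and it contains $v$.

We use induction on the integer $f(v')\ge0$. If $f(v')=0$, then $p(v')=0=p(v)$ and so $v'=v$. Let $f(v')>0$. For $0<\theta<1$, let $x_\theta$ be the point of $\Gamma$ over $\theta p(v')=p(\theta v'+(1-\theta)v)$. Some face $G\subseteq\Gamma$ contains $x_\theta$ for a sequence of values $\theta\to1$. A limit point of this sequence lies in $G$ and in the fiber of $v'$, so $v'\in G$. Since $f(x_\theta)<f(v')$, the vertex $v'$ does not minimize $f$ on $G$. Hence it has a neighbouring vertex $v''\in G$ with $f(v'')\le f(v')-1$. As $|I(v')\setminus I(v'')|=1$, the claim for $v''$ gives the claim for $v'$.
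\end{proof}

The following lemma is the main step. It does not involve the dimension.

\begin{lemma}\label{lem:step}
Assume $w(P)\ge s$. Let $z\in\R^{n+1}$ with $r=r(z)\ge1$, and let $h\ge r/s$ be real. Then there is $x\in P$ with $r(z+hx)<2r/h$.
\end{lemma}

\begin{proof}
Choose $v$ with $r_v(z)=r$. Let $J$ be the set of $j\in I(v)$ with $\ell_j(z)\notin\Z$, and put $c_j=\lceil\ell_j(z)\rceil-\ell_j(z)\in(0,1)$ for $j\in J$. Consider
\[
R=\{x\in P\mid h\ell_j(x)\ge c_j\ \text{ for all }j\in J\}.
\]
For each $j\in J$ some point of $P$ has $\ell_j\ge s$. The average of these $r$ points lies in $R$, so $R\ne\emptyset$.

Let $u$ be generic at $v$, let $x$ minimize $u$ on $R$, and let $E=\{j\in J\mid h\ell_j(x)=c_j\}$. The sets $I(x)$ and $J$ are disjoint. Since $x$ is a vertex of $R$,
\begin{equation}\label{eq:tight}
|I(x)|+|E|\ge n .
\end{equation}
Define $p$, $f$ and $\Gamma$ from $E$ as in Lemma~\ref{lem:path}. A neighbourhood of $x$ in its fiber of $p$ lies in $R$, so $x\in\Gamma$. Therefore the smallest face of $P$ containing $x$ lies in $\Gamma$. Let $v'$ be a vertex of this face at which $f$ is minimal. Then $I(x)\subseteq I(v')$ and $f(v')\le f(x)<r/h$.

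The number $\ell_i(z+hx)$ is an integer if $i\in E$, and also if $i\in I(x)\cap I(v)$. So every index counted by $r_{v'}(z+hx)$ lies in $I(v')\setminus I(v)$ or in $I(v')\setminus(I(x)\cup E)$. The first set has at most $f(v')$ elements, by Lemma~\ref{lem:path}. By \eqref{eq:tight}, the size of the second is
\[
n-|I(x)|-|E\cap I(v')|\le|E\setminus I(v')|\le f(v').
\]
Thus $r_{v'}(z+hx)\le2f(v')<2r/h$.
\end{proof}

Let $\varphi(r)=r$ for $0\le r\le8$ and $\varphi(r)=4\log_2(r/2)$ for $r\ge8$. This function is increasing, and $\varphi(s)=\eps(s)$ for integers $s\ge2$. By concavity of the logarithm, $\varphi(r)\le4\log_2(r/2)$ for all real $r\ge4$.

\begin{lemma}\label{lem:round}
Assume $w(P)\ge s$, and let $z\in\R^{n+1}$ and $r=r(z)$. Each of the following bounds is satisfied by some $y\in\sigma$ with $r(z+y)=0$:
\begin{enumerate}
\item[{\rm(1)}] $\hgt(y)\le r$,
\item[{\rm(2)}] $\hgt(y)\le\varphi(r)$, provided $r\le4s$,
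\item[{\rm(3)}] $\hgt(y)\le r/s+\eps(2s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $r\ge1$. For (1), take $y=\sum_{j\in J}c_j(v+e_j^v)$, with $v$, $J$ and $c_j$ as in the last proof.

For (2) we use induction on $r$, the case $r\le8$ being (1). If $8<r\le4s$, Lemma~\ref{lem:step} with $h=4$ replaces $r$ by a number less than $r/2$. The total height needed is at most $4+\varphi(r/2)\le4+4\log_2(r/4)=\varphi(r)$.

For (3), Lemma~\ref{lem:step} with $h=r/s$ replaces $r$ by a number less than $2s$, and then (2) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Take $z$ from Lemma~\ref{lem:start} and $y$ from Lemma~\ref{lem:round}(1) or (3), and apply \eqref{eq:finish} to $z+y$. For the last assertion, take $\tau=\max\{\mu(P),\sqrt n\}$.
\end{proof}

\begin{proposition}\label{prop:small}
If $w(P)\ge s$ and $\mu(P)\le\frac{n+1}{s+1}$, then $\codeg(P)\le\lceil\frac{n+1}{s+1}+\eps(s)\rceil$.
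\end{proposition}

\begin{proof}
Let $s\ge2$. Lemma~\ref{lem:start} with $\tau=\frac{n+1}{s+1}$ gives a point $z$ with $r(z)<s+1$, hence $r(z)\le s$. Now use Lemma~\ref{lem:round}(2) and \eqref{eq:finish}.

For $s=1$ the statement follows from \cite[Theorem 1.6]{DN}; here is a direct proof. Let $t=\lceil\frac{n+1}2\rceil$, and take $z$, $S$, $f$ and $v$ as in the proof of Lemma~\ref{lem:start} with $\tau=t$. Then $f(v)\le1$, and $z$ is a lattice point if $f(v)=0$. So let $f(v)=1$. Then $S\setminus I(v)=\{j\}$ and $I(v)\setminus S=\{i\}$ for some $i,j$. By \eqref{eq:expand},
\begin{equation}\label{eq:f}
f=\hgt+\sum_{l\in B}\nu_l\ell_l
\end{equation}
with $B\subseteq I(v)$ and integers $\nu_l\ge1$. The normals indexed by $S$ are independent, so $i\in B$. With $A=S\setminus B$, we can rewrite \eqref{eq:f} as
\[
\sum_{a\in A}\ell_a=\hgt+\sum_{l\in B}b_l\ell_l,\qquad b_l\in\Z_{\ge0}.
\]
The face $F_B$ is thus a lattice polytope of dimension $|A|-1$ inside a unimodular simplex with barycentric coordinates $\ell_a$, $a\in A$. Hence it equals that simplex. Let $v_a$ be its vertex with $\ell_a=1$. For $l\in B$, the point $v_a+e_l^{v_a}\in P$ has $\ell_l=1$ and $\ell_a=1+b_l$, and the other forms indexed by $A\cup B$ vanish there. These points and the $v_a$ generate the cone
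\[
D=\Big\{\ell_l\ge0\text{ for }l\in A\cup B,\ \ \sum_{l\in B}\ell_l\le\hgt\Big\},
\]
so $D\subseteq\sigma$.

Choose $\delta\in[0,1)$ such that $y=z+\delta e_i^v$ has $\ell_i(y)=\lceil\ell_i(z)\rceil$. Then $y$ is a lattice point of height $t$, with $\ell_j(y)=1+\delta\nu_i$ and $\ell_l(y)=1$ for $l\in S\setminus\{j\}$. Evaluating \eqref{eq:f} at $z$ gives $\sum_{l\in B}\nu_l\ell_l(z)=n-t$. So $\nu_i\ell_i(z)$ is an integer, and therefore at least $\ell_i(y)$. It follows that $\sum_{l\in B}\ell_l(y)\le n-t<t$. Thus $y$ is interior to $D$, hence to $\sigma$.
\end{proof}

\begin{example}\label{ex:gap}
Fix positive integers $s,k,m,\gamma$ and $r\le k+1$. Write the points of $s\Delta_k$ as $(x_1,\dots,x_{k+1})$ with $x_i\ge0$ and $\sum x_i=s$. Let
\[
P=\{(x,y_1,\dots,y_r)\mid x\in s\Delta_k,\ y_j\in(1+\gamma x_j)\Delta_m\}.
\]
This is a smooth polytope of dimension $n=k+rm$, and $w(P)=s$ by Lemma~\ref{lem:width} below. The numbers $\mu(P)$ and $\codeg(P)$ are the least values of $t$ in the real, respectively integral, solutions of
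\[
x_i\ge1,\qquad \sum x_i=st,\qquad t+\gamma x_j\ge m+1\quad(1\le j\le r).
\]

(a) Take $s=1$, $r=k+1=\gamma=2q$ and $m+1=6q$, so that $n+1=12q^2$. The solution $x_j=\frac32$ gives $\mu(P)\le3q$. An integral solution with $t<4q$ would have some $x_j=1$, and then $t+\gamma x_j<6q$. Hence
\[
\codeg(P)-\mu(P)\ge q=\sqrt{(n+1)/12}.
\]

(b) Fix $s$ and $r$, let $q$ be large, and take $\gamma=r^2$, $k+1=sq-1$ and $m+1=q+r^2+r$. Setting $x_j=1+\frac1r$ for $j\le r$ and $x_j=1$ otherwise, we get $q-\frac1s\le\mu(P)\le q$. An integral solution has $t\ge q+r$, or else $x_j\ge2$ for all $j\le r$. In both cases $t\ge q+\frac{r-1}s$. Since $\frac n{s\mu(P)}\to1+\frac rs$ as $q\to\infty$, for large $q$ we have
\[
\codeg(P)-\mu(P)\ge\frac n{s\mu(P)}-3 .
\]
\end{example}

\section{Cayley projections and facet relations}\label{sec:cayley}

Call $C\subseteq I$ a \emph{Cayley set of order $s$} if
\[
\sum_{i\in C}\ell_i=s\hgt\qquad\text{and}\qquad\max_P\ell_i=s\ \text{ for all }i\in C .
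\]
Write $|C|=k+1$. For $j\in C$, the face $P_j$ on which $\ell_j=s$ is $F_{C\setminus\{j\}}$. So it has dimension $n-k$, and $\hgt$ and the $\ell_i$, $i\in C\setminus\{j\}$, are part of a lattice basis. Hence these $\ell_i$ define a Cayley projection onto $s\Delta_k$. Conversely, given a Cayley projection, the $k+1$ facet forms of $s\Delta_k$ pull back to primitive forms. Each vanishes on the convex hull of $k$ of the faces $P_i$, which has dimension $n-1$. So they are among the $\ell_i$, and they form a Cayley set.

Cayley sets are therefore the same as Cayley projections up to the symmetries of $s\Delta_k$. Summing the inequalities $\ell_i(z)\ge1$ over $C$ gives
\begin{equation}\label{eq:lower}
\mu(P)\ge\frac{k+1}s .
\end{equation}

\begin{rem}\label{rem:strict}
Let $s=1$, let $i\ne j$ lie in $C$, and let $v$ be a vertex of $P_j$. Then $v+e_i^v$ is a vertex of $P_i$ lying on the same $n-k$ facets outside $C$ as $v$. So $P_i$ and $P_j$ have the same normal fan, and $P$ is a strict Cayley polytope.
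\end{rem}

Cayley sets are the primitive collections with sum zero studied by Batyrev \cite{Bat}. The next lemma is essentially known, see \cite{Bat,Hu,LS}.

\begin{lemma}\label{lem:width}
We have $w(P)=\min_i\max_P\ell_i$. Every $j$ with $\max_P\ell_j=w(P)$ lies in a Cayley set of order $w(P)$. In particular, $P$ has a Cayley projection of order $w(P)$.
\end{lemma}

\begin{proof}
Put $w=w(P)$. By definition $\max_P\ell_i\ge w$ for all $i$. Let $u$ be an integral form of width $w$ on $P$. Expand $u$ and $-u$ by \eqref{eq:expand} at vertices minimizing them, and add. This writes $w\hgt$ as a nonnegative integral combination of the $\ell_i$, so some $\ell_i$ is at most $w$ on $P$.

If $\max_P\ell_j=w$ is attained at the vertex $v$, then $w\hgt=\ell_j+\sum_{i\in I(v)}b_i\ell_i$ with $b_i\in\Z_{\ge0}$. Each $i$ with $b_i>0$ has $b_i\max_P\ell_i\le w$, so $b_i=1$ and $\max_P\ell_i=w$.
\end{proof}

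\begin{lemma}\label{lem:relation}
Suppose $\sum_i\gamma_i\ell_i=c\hgt$ with $\gamma_i\in\R$, and suppose that $F_N\neq\emptyset$ for $N=\{i\mid\gamma_i<0\}$. Then $c\ge0$, and $c\ge\gamma_j$ for all $j$.
\end{lemma}

\begin{proof}
All terms $\gamma_i\ell_i$ are nonnegative on $F_N$, so $c\ge0$. If $\gamma_j>0$, then $F_N\not\subseteq F_j$, so $\ell_j\ge1$ at some vertex of $F_N$. Evaluate there.
\end{proof}

\begin{lemma}\label{lem:unique}
If $C\ne C'$ are Cayley sets with $k+1$ and $k'+1$ elements, then $k+k'\le n$.
\end{lemma}

\begin{proof}
If $j\in C\cap C'$, the face maximizing $\ell_j$ is $F_{C\setminus\{j\}}=F_{C'\setminus\{j\}}$, which forces $C=C'$. So $C$ and $C'$ are disjoint. If $k+k'>n$, there is a relation
\[
\sum_{i\in C}\alpha_i\ell_i-\sum_{i\in C'}\beta_i\ell_i=c\hgt
\]
in which the vectors $\alpha$ and $\beta$ are not both constant. Using the relations defining $C$ and $C'$, we may assume $\min\alpha_i=\min\beta_i=0$. Lemma~\ref{lem:relation} then applies to this relation and to its negative. It gives $c\ge\max\alpha_i$ and $-c\ge\max\beta_i$. So $\alpha=0$ and $\beta=0$, a contradiction.
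\end{proof}

We now compare a Cayley set with the relation that computes $\mu(P)$. Relations of the latter kind are also the starting point of \cite{DHNP}.

\begin{proposition}\label{prop:large}
If $w(P)\ge s$ and $\mu(P)>\frac{n+1}{s+1}$, then $P$ has a Cayley projection onto $s\Delta_k$ with $\mu(P)=\frac{k+1}s>n-k$.
\end{proposition}

\begin{proof}
Put $\mu=\mu(P)$. By linear programming duality, $\mu$ is the maximum of $\sum\lambda_i$ subject to $\lambda\ge0$ and $\sum\lambda_i\ell_i=\hgt$. Some optimal $\lambda$ has at most $n+1$ nonzero entries. Rescale it so that its largest entry is $\lambda_j=1$. Then, for some $c>0$,
\[
\sum\lambda_i\ell_i=c\hgt,\qquad \mu c=\sum\lambda_i\le n+1 .
\]
On $P$ we have $\ell_j\le c<s+1$. Hence $\max_P\ell_j=s=w(P)$, and by Lemma~\ref{lem:width} the index $j$ lies in a Cayley set $C$ of order $s$. Let $|C|=k+1$. Let $\theta\in[0,1]$ be the largest $\lambda_i$ with $i\notin C$, or $0$ if $C=I$. In the relation
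\[
\sum\lambda_i\ell_i-\sum_{i\in C}\ell_i=(c-s)\hgt ,
\]
negative coefficients occur only in $C\setminus\{j\}$. So $c\ge s+\theta$ by Lemma~\ref{lem:relation}. Therefore
\[
\theta(s+1)\mu+(1-\theta)s\mu\ \le\ \mu c\ =\ \sum\lambda_i\ \le\ \theta(n+1)+(1-\theta)(k+1).
\]
But $(s+1)\mu>n+1$ by hypothesis, and $s\mu\ge k+1$ by \eqref{eq:lower}. It follows that $\theta=0$ and $s\mu=k+1$. Finally, $n-k=n+1-s\mu<\mu$.
\end{proof}

To compute the codegree we need a lattice point in a fiber of the projection. For $s\ge2$ the fibers need not be lattice polytopes, and the faces $P_i$ need not have the same normal fan. The next lemma handles both problems. Its proof is a group algebra argument of the kind introduced by Olson \cite{Ol}; compare the Frobenius--Seshadri constants of \cite{MS}.

\begin{lemma}\label{lem:cover}
Let $S_0,\dots,S_k\subset\R^d$ be unimodular $d$-simplices, and let $\alpha_0,\dots,\alpha_k\ge0$ be real numbers with $\sum\alpha_i>d$. Then every translate of $K=\sum\alpha_iS_i$ has an interior lattice point.
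\end{lemma}

\begin{proof}
For $\theta<1$ the interior of $K$ contains a translate of $\theta K$, and $\theta K$ satisfies the hypothesis when $\theta$ is close to $1$. So it suffices to prove $K+\Z^d=\R^d$. We may assume that $0$ is a vertex of each $S_i$.

Let $q$ be a prime so large that $\sum\lfloor q\alpha_i\rfloor\ge N:=d(q-1)$. Then $qK$ contains a sumset $A_1+\dots+A_N$, where each $A_l$ consists of $0$ and a basis of $\Z^d$. Consider the group algebra
\[
R=\mathbb F_q[(\Z/q)^d]=\mathbb F_q[x_1,\dots,x_d]/\big((x_1-1)^q,\dots,(x_d-1)^q\big).
\]
Its maximal ideal $\mathfrak m$ satisfies $\mathfrak m^{N+1}=0$. Let $W\subseteq R$ be the linear span of the monomials $x^a$ with $a\in A_1+\dots+A_N$. For each $l$, the elements $x^a-1$, $a\in A_l$, span $\mathfrak m/\mathfrak m^2$. So for $0\le e\le N$ the products $(x^{a_1}-1)\cdots(x^{a_e}-1)$ with $a_l\in A_l$ span $\mathfrak m^e/\mathfrak m^{e+1}$. These products lie in $W$, hence $W=R$.

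Thus the lattice points of $qK$ represent all classes modulo $q$, that is, $\frac1q\Z^d\subseteq K+\Z^d$. The set $K+\Z^d$ is closed and $q$ is arbitrarily large, so $K+\Z^d=\R^d$.
\end{proof}

For strict generalized Cayley polytopes, results close to the next one are \cite[Proposition 3.9]{DDP} and its refinement in \cite{AM}.

\begin{proposition}\label{prop:codegree}
If $P$ has a Cayley projection onto $s\Delta_k$ and $n-k<\lceil\frac{k+1}s\rceil$, then $\codeg(P)=\lceil\frac{k+1}s\rceil$.
\end{proposition}

\begin{proof}
Put $t=\lceil\frac{k+1}s\rceil$. By \eqref{eq:lower} we only need an interior lattice point of $tP$. If $k=n$, then $P=s\Delta_n$ and this is clear, so let $k<n$. Let $C$ be the Cayley set, and choose positive integers $m_i$, $i\in C$, with sum $st$. The affine space
\[
H=\{z\mid\hgt(z)=t,\ \ \ell_i(z)=m_i\text{ for }i\in C\}
\]
has dimension $n-k$. Its lattice points form a coset of
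\[
\Lambda=\{z\in\Z^{n+1}\mid\ell_i(z)=0\text{ for }i\in C\}.
\]
The Minkowski sum $K=\sum_{i\in C}\frac{m_i}sP_i$ lies in $tP\cap H$. At a vertex of $P_i$, the primitive edge vectors of $P_i$ are a basis of $\Lambda$, so $P_i$ contains a translate of a unimodular simplex of $\Lambda$. Since $\sum m_i/s=t>n-k$, Lemma~\ref{lem:cover} gives a lattice point $z$ in the relative interior of $K$.

If $\ell_j(z)=0$ for some $j\in I$, then $\ell_j$ vanishes on $K$, hence on every $P_i$. This is impossible, because the convex hull of the $P_i$ has dimension $n$. So $z$ is interior to $tP$.
\end{proof}

The following variant of \cite[Example 18]{AM} shows that Cayley projections cannot be replaced by generalized Cayley polytopes.

\begin{example}\label{ex:notcayley}
Let $s\ge2$, $t\ge1$ and $n=k+1=st$. With coordinates on $s\Delta_k$ as in Example~\ref{ex:gap}, let
\[
P=\{(x,y)\in s\Delta_k\times[0,s]\mid y+x_1+\dots+x_t\ge1\}.
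\]
This is the blow-up of $s\Delta_k\times[0,s]$ along a face, and it is smooth of width $s$. In $tP$, the point $x=(1,\dots,1)$, $y=1$ has lattice distance $1$ from all facets other than the top one, $y=st$. The point $x=(1,\dots,1)$, $y=st-1$ has distance $1$ from the top facet and from all facets meeting it. Both points are interior, so $K_X+tL$ is generated at every torus fixed point, and hence nef. By \eqref{eq:lower}, $P$ is $\Q$-normal with $\codeg(P)=\mu(P)=n/s$.

A generalized Cayley polytope with at least two summands has a nonconstant affine function with only two values on the vertices. Suppose $\sum g_ix_i+cy$ is such a function on $P$. There are vertical edges of lengths $s$ and $s-1$, so $c=0$. Then $g_i\ne g_j$ for some $i\le t<j$, and the three distinct values $sg_i$, $sg_j$ and $g_i+(s-1)g_j$ all occur at vertices. So $P$ is not a generalized Cayley polytope of any order.
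\end{example}

\section{Smooth lattice polytopes of given width and high codegree}\label{sec:class}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:lower}, (2) implies (3), and clearly (3) implies (1).

Assume (1). Proposition~\ref{prop:small} gives $\mu(P)>\frac{n+1}{s+1}$. If $P$ is $\Q$-normal, this inequality already follows from $\codeg(P)>\lceil\frac{n+1}{s+1}\rceil$, since $\codeg(P)=\lceil\mu(P)\rceil$. The term $\eps(s)$ is not used again. Proposition~\ref{prop:large} gives a Cayley projection onto $s\Delta_k$ with $\mu(P)=\frac{k+1}s>n-k$. In particular $w(P)=s$. By Proposition~\ref{prop:codegree}, $\lceil\frac{k+1}s\rceil=\codeg(P)>T$. So $k+1>sT$, which is (2).

Every projection as in (2) has $k\ge sT\ge\frac{n+1}2$. By Lemma~\ref{lem:unique} it is the one just constructed, so the stated formulas hold for it.
\end{proof}

Since $k\le n$, the theorem shows that every smooth polytope with $w(P)\ge s$ satisfies
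\begin{equation}\label{eq:max}
\codeg(P)\le\max\left\{\left\lceil\frac{n+1}s\right\rceil,\ \left\lceil\frac{n+1}{s+1}+\eps(s)\right\rceil\right\}.
\end{equation}

\begin{corollary}\label{cor:answer}
A smooth $n$-dimensional lattice polytope $P$ has a Cayley projection of order less than $s$ in each of the following cases:
\begin{enumerate}
\item[{\rm(1)}] $\codeg(P)>\lceil\frac{n+1}s+\eps(s)\rceil$,
\item[{\rm(2)}] $\codeg(P)>\lceil\frac{n+1}s\rceil$ and $n+1\ge s(s+1)\eps(s)$,
\item[{\rm(3)}] $\codeg(P)>\lceil\frac{n+1}s\rceil$ and $P$ is $\Q$-normal.
\end{enumerate}
\end{corollary}

\begin{proof}
Otherwise $w(P)\ge s$, by Lemma~\ref{lem:width}. Each case then contradicts \eqref{eq:max}, where $\eps(s)$ may be dropped in case (3).
\end{proof}

We can also state this without fixing $s$.

\begin{corollary}\label{cor:width}
Let $P$ be a smooth $n$-dimensional lattice polytope of codegree $t+1$, and put $\eta=4\log_2(n+1)$.
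\begin{enumerate}
\item[{\rm(1)}] If $t^2\ge3(n+1)\eta$, then $w(P)\le n/t$.
\item[{\rm(2)}] If $t\ge\eta+1$, then $w(P)<(n+1)/(t-\eta)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Note that $t\le n$, and that $\eps(s)\le\eta$ for $s\le n+1$.

(1) Otherwise $w(P)\ge s:=\lceil\frac{n+1}t\rceil$. We have $s+1\le3(n+1)/t$, so $(s+1)\eps(s)\le t$. Together with $n+1\le st$, this makes the right side of \eqref{eq:max} at most $t$, a contradiction.

(2) For $s=\min\{w(P),n+1\}$, inequality \eqref{eq:max} gives $1\le t-\eta<\frac{n+1}s$. Hence $s<n+1$, so $s=w(P)$.
\end{proof}

\begin{rem}\label{rem:singular}
Smoothness is essential. Codenotti and Santos \cite{CS} constructed a $14$-dimensional lattice polytope $Q$ of width $15$ with no interior lattice point. Place a vertex of $Q$ at the origin. Let $Q_t\subset(\R^{14})^t$ be the convex hull of $t$ copies of $Q$, one in each factor. It has dimension $n=14t$ and width $15$. An interior point $(x_1,\dots,x_t)$ of $tQ_t$ has each $x_i$ interior to the cone spanned by $Q$, and $x_i\in\lambda_iQ$ with $\lambda_i\ge0$ and $\sum\lambda_i<t$. Some $\lambda_i$ is less than $1$, and then $x_i$ is interior to $Q$. So $tQ_t$ has no interior lattice point, and $\codeg(Q_t)>n/14$. For large $t$ this violates \eqref{eq:max} with $s=15$.
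\end{rem}

We conjecture that Theorem~\ref{thm:main} holds with $\eps(s)=0$ for all smooth polytopes. This would answer the Question in every dimension. A positive answer for all $n$ and $s$ is equivalent to the inequality
\[
w(P)\,(\codeg(P)-1)\le n ,
\]
or, after dilating, to the assertion that a smooth $n$-dimensional polytope without interior lattice points has width at most $n$. Corollary~\ref{cor:width} proves the inequality when the codegree is at least a constant times $\sqrt{n\log n}$, and up to a factor $1+o(1)$ when $\codeg(P)/\log n\to\infty$. Our method does not reach bounded codegree, because Lemma~\ref{lem:step} guarantees progress only for $h\ge2$ and has to be applied about $\log s$ times.

\begin{thebibliography}{00}

\bibitem{AM} C. Araujo and D. Mons\^ores.
\newblock On smooth lattice polytopes with small degree.
\newblock arXiv:1302.1413, 2013.

\bibitem{Bat} V.~V. Batyrev.
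\newblock On the classification of smooth projective toric varieties.
\newblock {\em Tohoku Math. J.}, {\bf 43}:569--585, 1991.

\bibitem{BN} V.~V. Batyrev and B. Nill.
\newblock Multiples of lattice polytopes without interior lattice points.
\newblock {\em Moscow Math. J.}, {\bf 7}:195--207, 2007.

\bibitem{BS} L.~J. Billera and B. Sturmfels.
\newblock Fiber polytopes.
\newblock {\em Ann. of Math.}, {\bf 135}:527--549, 1992.

\bibitem{CS} G. Codenotti and F. Santos.
\newblock Hollow polytopes of large width.
\newblock {\em Proc. Amer. Math. Soc.}, {\bf 148}:835--850, 2020.

\bibitem{DDP} A. Dickenstein, S. Di Rocco, and R. Piene.
\newblock Classifying smooth lattice polytopes via toric fibrations.
\newblock {\em Adv. Math.}, {\bf 222}:240--254, 2009.

\bibitem{DN} A. Dickenstein and B. Nill.
\newblock A simple combinatorial criterion for projective toric manifolds with dual defect.
\newblock {\em Math. Res. Lett.}, {\bf 17}:435--448, 2010.

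\bibitem{DHNP} S. Di Rocco, C. Haase, B. Nill, and A. Paffenholz.
\newblock Polyhedral adjunction theory.
\newblock {\em Algebra Number Theory}, {\bf 7}:2417--2446, 2013.

\bibitem{Flat} {\em The flatness and subspace flatness conjectures}.
\newblock Preprint, arXiv:2612.28987, 2026.

\bibitem{HNP} C. Haase, B. Nill, and S. Payne.
\newblock Cayley decompositions of lattice polytopes and upper bounds for $h^*$-polynomials.
\newblock {\em J. reine angew. Math.}, {\bf 637}:207--216, 2009.

\bibitem{HK} J. Hofscheier and V. Kurylenko.
\newblock A proof of the Cayley lattice polytope conjecture.
\newblock Preprint, arXiv:2612.28834, 2026.

\bibitem{Hu} Z. Huang.
\newblock Rational approximations on toric varieties.
\newblock arXiv:1809.02001, 2018.

\bibitem{KK} N. Karmarkar and R.~M. Karp.
\newblock An efficient approximation scheme for the one-dimensional bin-packing problem.
\newblock In {\em 23rd Annual Symposium on Foundations of Computer Science}, pp. 312--320, 1982.

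\bibitem{KO} P. Kleinschmidt and S. Onn.
\newblock On the diameter of convex polytopes.
\newblock {\em Discrete Math.}, {\bf 102}:75--77, 1992.

\bibitem{LS} A. Lebovitz and D. Stapleton.
\newblock The minimal fibering degree of a toric variety equals the lattice width of its polytope.
\newblock arXiv:2308.04421, 2023.

\bibitem{MS} M. Musta\c{t}\u{a} and K. Schwede.
\newblock A Frobenius variant of Seshadri constants.
\newblock {\em Math. Ann.}, {\bf 358}:861--878, 2014.

\bibitem{Ol} J.~E. Olson.
\newblock A combinatorial problem on finite abelian groups, I.
\newblock {\em J. Number Theory}, {\bf 1}:8--10, 1969.

\end{thebibliography}
\end{document}
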